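\documentclass{amsproc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\Su}{\mathfrak{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
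\newcommand{\pr}{\operatorname{pr}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Lorentzian connections with parallel torsion: classification and completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify locally the Lorentzian manifolds that carry a metric connection with parallel torsion, with no condition on the algebraic type of the torsion or on the holonomy. We also prove that on a compact manifold such a connection is geodesically complete whenever it has a parallel isotropic vector field.
\end{abstract}

\maketitle

\section{Introduction}

A metric connection is determined by its torsion, which is the sum of a vectorial, a skew-symmetric and a twistorial component. Connections with parallel torsion include the Levi-Civita connection, the canonical connections of reductive homogeneous spaces, and the characteristic connections of Sasakian, nearly K\"ahler and nearly parallel $G_2$-manifolds. In the Riemannian signature, those with irreducible holonomy were classified by Cleyton and Swann \cite{CS}. For reducible holonomy there are structure theorems for skew-symmetric torsion \cite{CMS,MS}, for twistor-free torsion \cite{MP}, and for the Chern connection \cite{Ni}.

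The Lorentzian case is harder, because the holonomy need not act completely reducibly. Ernst and Galaev studied parallel skew-symmetric torsion in \cite{EG22}, and in \cite{EG23} they classified parallel twistor-free torsion with non-zero vectorial component. Greenwood and Leistner \cite{GL} allowed arbitrary torsion, but assumed that the holonomy is weakly irreducible. They single out the twistorial component as the most difficult one.

\emph{In this paper we drop the assumptions on both the torsion and the holonomy.} Theorem~\ref{ThClass} states that every Lorentzian connection with parallel torsion is locally given by one of three constructions, up to an algebraic modification that does not change the metric. The first construction is a warped bundle with homogeneous fibre over a product of torsion-free manifolds. The second one couples an arbitrary Brinkmann space to a Riemannian manifold with parallel torsion. The third one is an exceptional family of Kundt spaces, whose simplest members are the three-dimensional metrics found in \cite{EG23}. The second and the third constructions depend on an arbitrary function.

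\emph{We then use the structure equations of these families to prove a global result.} By Theorem~\ref{ThCompl}, a connection with parallel torsion and a parallel isotropic vector field on a compact Lorentzian manifold is geodesically complete. For zero torsion this is the theorem of Mehidi and Zeghib \cite{MZ} on compact Brinkmann spaces, which extended the result of Leistner and Schliebner \cite{LS} on pp-waves. It follows that a connection with parallel torsion on a compact Lorentzian manifold can be incomplete only if it comes from the first construction and one of the torsion-free factors is Lorentzian.

Homogeneous structures, that is, connections with parallel torsion and parallel curvature, enter the classification as data. This cannot be avoided, since every Lie group with a left-invariant metric carries one. The proof also needs the Riemannian case, which we treat together with the first construction. That part builds on earlier ideas. The control of the curvature by the Berger algebra comes from \cite{CS}, the submersion with homogeneous fibres from \cite{CMS}, and the use of the stabilizer of the torsion in place of the holonomy from \cite{MS}. Warping by characters appears in \cite{MP,Ni}.

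\section{Preliminaries}

All manifolds are connected. A \emph{geometry} is a Riemannian or Lorentzian manifold $(M,g)$ with a metric connection $\nabla$ whose torsion $T$ satisfies $\nabla T=0$. We fix a tangent space $V$ and identify $X\wedge Y$ with the endomorphism $Z\mapsto\la X,Z\ra Y-\la Y,Z\ra X$. Let $\h\subset\so(V)$ be the annihilator of $T$ and $H$ the corresponding connected group. If $M$ is simply connected, then $\nabla$ reduces to a principal $H$-bundle $Q$ of frames. On $Q$, and on $M$ after the choice of a local section (a \emph{gauge}), the $V$-valued coframe $\epsilon$ and the $\h$-valued connection form $\Gamma$ satisfy
\begin{equation}\label{str}
d\epsilon+\Gamma\wedge\epsilon=T(\epsilon).
\end{equation}
Here $T(\epsilon)(X,Y)=T(\epsilon X,\epsilon Y)$ has constant coefficients. Conversely, a coframe satisfying \eqref{str}, with $\Gamma$ taking values in the annihilator of a constant tensor $T$, defines a geometry. Differentiating \eqref{str}, we get the Bianchi identity
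\begin{equation}\label{Bi}
\Su\,R(X,Y)Z=\Su\,T(T(X,Y),Z),
\end{equation}
where $\Su$ is the cyclic sum. We often use the fact behind the uniqueness of the Levi-Civita connection:
\begin{equation}\label{prol}
\text{if $\epsilon$ is a surjective $U$-valued 1-form, $\Phi$ is an $\so(U)$-valued 1-form and $\Phi\wedge\epsilon=0$, then $\Phi=0$.}
\end{equation}

Let $S\in V^*\otimes\h$ be annihilated by $\h$. It defines a parallel tensor field, and $\nabla+S$ has the torsion $T(X,Y)+S(X)Y-S(Y)X$, which is again annihilated by $\h$ and hence parallel. We call $\nabla+S$ a \emph{shift} of $\nabla$. Two geometries are \emph{equivalent} if they become isomorphic after finitely many shifts. A shift does not change the metric. For a reductive homogeneous space it amounts to a change of the reductive complement.

\begin{lem}\label{Ldesc}
Let $\mathfrak s\subset\so(U)$ annihilate $t\in\Lambda^2U^*\otimes U$. Let $\epsilon$ be a surjective $U$-valued 1-form and $\Gamma$ an $\mathfrak s$-valued 1-form with $d\epsilon+\Gamma\wedge\epsilon=t(\epsilon)$. Then $\ker\epsilon$ is integrable, and after a local gauge transformation with values in the connected group of $\mathfrak s$, both $\epsilon$ and $\Gamma$ are pulled back from the leaf space.
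\end{lem}

\begin{proof}
Integrability is the Frobenius Theorem. If $R$ is the curvature of $\Gamma$, then $R\wedge\epsilon$ is a form in the components of $\epsilon$. So $(\iota_YR)\wedge\epsilon=0$ for $Y\in\ker\epsilon$, and $\iota_YR=0$ by \eqref{prol}. In a gauge that is parallel along the leaves we have $\iota_Y\Gamma=0$, and therefore $\mathcal L_Y\Gamma=0$ and $\mathcal L_Y\epsilon=0$.
\end{proof}

Let $\mathcal R(\h)$ be the space of algebraic curvature tensors with values in $\h$. Their values span an ideal $\fb\subset\h$. If $V$ is Euclidean, there are $\h$-invariant orthogonal decompositions
\begin{equation}\label{Berger}
V=V_0\oplus V_1\oplus\dots\oplus V_r,\qquad \fb=\fb_1\oplus\dots\oplus\fb_r,
\end{equation}
where $\fb V_0=0$ and each $\fb_i\subset\so(V_i)$ is an irreducible Riemannian holonomy algebra \cite[Ch.~10]{Besse}. Such an algebra annihilates a non-zero element of $\Lambda^2V_i^*\otimes V_i$ only in the following cases, and the element is then a 3-form:
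\begin{equation}\label{list}
\text{a compact simple Lie algebra acting on itself},\qquad \su(3)\subset\so(6),\qquad \g_2\subset\so(7).
\end{equation}
For Berger's list this is classical. For irreducible symmetric spaces it follows from the results of Laquer \cite{La1,La2}: apart from the multiples of the Lie bracket in the group case, the invariant maps $V_i\otimes V_i\to V_i$ are sums of these with symmetric maps, and outside the group case they are symmetric.

In the Minkowski space we use decompositions $V=\R p\oplus\R^n\oplus\R q$, where $p$ and $q$ are isotropic, orthogonal to $\R^n$, and $\la p,q\ra=1$.

\begin{lem}\label{Lstab}
Let $V$ be Lorentzian and let $\h\subset\so(V)$ be the annihilator of a family of tensors. Then one of the following holds:
\begin{itemize}
\item[(a)] $\h$ annihilates a time-like vector;
\item[(b)] $V=L\oplus E$ with $L$ Lorentzian, $\dim L\geq2$, and $\h=\so(L)\oplus\fc$ with $\fc\subset\so(E)$;
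\item[(c)] $V=L\oplus E$ with $L=\R p\oplus W\oplus\R q$, $W\neq0$, and $\h=\fc\ltimes(p\wedge W)$ with $\fc\subset\so(W)\oplus\so(E)$.
\end{itemize}
If $\h$ annihilates an isotropic vector $p$, then \textup{(a)} holds, or \textup{(c)} holds with this $p$.
\end{lem}

\begin{proof}
The algebra $\h$ is algebraic, so it contains the hyperbolic part of each of its elements. Suppose that it preserves no isotropic line. Then all invariant subspaces are non-degenerate, and some irreducible one, $L$, contains a time-like vector. If $\dim L=1$ we get (a). Otherwise $\h|_L=\so(L)$ by \cite{DO}. Taking hyperbolic parts, we see that $\h$ contains all boosts of $L$. These span $\so(L)$, so (b) holds.

Suppose that $\h$ preserves $\R p$. Its nilpotent elements form an ideal $p\wedge W$. By \cite{Mo}, $\h=\mathfrak r\ltimes(p\wedge W)$, where $\mathfrak r$ acts completely reducibly. So we may choose $q$ such that $\mathfrak r\subset\R\,p\wedge q\oplus\so(n)$. If $\mathfrak r\subset\so(n)$, we get (a) or (c). Otherwise $p\wedge q\in\h$. A tensor annihilated by $p\wedge q$ and $p\wedge X$ is annihilated by $q\wedge X$, by the representation theory of $\mathfrak{sl}(2,\R)$. Since $\h$ preserves $\R p$, this forces $W=0$, and (b) holds.
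\end{proof}

In case (c) we write the coframe as
$$\epsilon=\epsilon_L+\eta,\qquad \epsilon_L=\pi\,p+w+\sigma\,q,\qquad g=2\sigma\pi+|w|^2+|\eta|^2,$$
with $w$ taking values in $W$ and $\eta$ in $E$. Note that $(p\wedge\zeta)\wedge\epsilon=\zeta\wedge\sigma-\la\zeta\wedge w\ra p$ for a $W$-valued 1-form $\zeta$. If $\dim W=1$, we identify $W=\R e_1$ with $\R$. Related descriptions of invariant tensors are given in \cite{EG22,GL}.

\begin{lem}\label{Linv}
The elements of $\Lambda^2V^*\otimes V$ annihilated by $p\wedge W$ are exactly the tensors
\begin{multline}\label{Tnull}
T(\epsilon)=\vartheta\wedge\epsilon_L+(p\wedge\mu)\wedge\epsilon_L+B\,p+\Big(\sigma\wedge\omega w+\tfrac12\la\omega w\wedge w\ra p\Big)\\
+a\,(w\wedge\pi\,p-\sigma\wedge\pi\,e_1+\sigma\wedge w\,q)+t(\eta)+\sigma\wedge(D\eta+\kappa w).
\end{multline}
Here the 1-form $\vartheta=\theta(\eta)+c\sigma$, the $W$-valued 1-form $\mu$ and the 2-form $B$ have constant coefficients and involve only $\sigma$ and $\eta$. Further, $\omega\in\so(W)$, $t\in\Lambda^2E^*\otimes E$, $D\in\operatorname{End}E$, $\kappa\colon W\to E$ is linear, and $a\in\R$ is zero unless $\dim W=1$.
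\end{lem}

\begin{proof}
In an irreducible ${\rm O}(L)$-module, the vectors annihilated by $p\wedge W$ form the extreme eigenspace of the boost $p\wedge q$. In $L$, $\Lambda^2L$ and $S^2_0L$ this space is $\R p$, $p\wedge W$ and $\R\,p\otimes p$, respectively. The module $\Lambda^2L\otimes L$ is the sum of $L$, $\Lambda^3L$ and the twistorial module. In the last one the extreme eigenspace is $(p\wedge W)\otimes p$. In $\Lambda^3L$ it is $p\wedge\Lambda^2W$ if $\dim W\geq2$, and the line of the volume form if $\dim W=1$. Decomposing $\Lambda^2V^*\otimes V$ according to $V=L\oplus E$ and collecting these terms gives \eqref{Tnull}.
\end{proof}

The data in \eqref{Tnull} are determined by $T$. So $\fc$ annihilates $T$ if and only if it annihilates each of them.

\begin{lem}\label{LPoin}
Let $u,x^1,\dots,x^m$ be a part of a coordinate system, let $I$ be the ideal generated by the forms $du\wedge dx^j$, and let $\lambda=h(u,x)du$. If a 2-form $B$ satisfies $dB-\lambda\wedge B\in I$, then locally there is a 1-form $\B$ with $d\B-\lambda\wedge\B-B\in I$.
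\end{lem}

\begin{proof}
The form $B$ is closed on the level sets of $u$, so $B-d\B_1+\lambda\wedge\B_1=du\wedge b$ for some 1-forms $\B_1$ and $b$. Applying $d-\lambda\wedge$ and using $d\lambda\in I$, we get $du\wedge db\in I$. Thus $b$ is closed on the level sets of $(u,x)$, and $b\equiv-df$ modulo $du$ and $dx^j$ for some function $f$. Take $\B=\B_1+f\,du$.
\end{proof}

\section{Main Results}

We first describe the three constructions. All of them are local.

\subsection*{Warped bundles}
A \emph{block} is a manifold $(N_i,g_i)$ of one of the following kinds. Its model space $V_i$ carries an algebra $\F_i$ of endomorphisms.
\begin{itemize}
\item[(R)] Any Riemannian or Lorentzian manifold, with $\F_i=\R$.
\item[(C)] A K\"ahler manifold or a Lorentzian surface, with $\F_i=\R\oplus\R J$, where $J$ is the complex or the para-complex structure.
\item[(H)] A hyperk\"ahler or quaternionic K\"ahler manifold, with $\F_i=\HH$. In dimension 4, quaternionic K\"ahler means Einstein and half conformally flat.
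\end{itemize}
Let $\fb_i$ be the centralizer of $\F_i$ in $\so(V_i)$. Put $\Omega_i(X,Y)=\sum_s\la J_sX,Y\ra J_s$, where $J_s$ is the standard basis of $\Imm\F_i$. On a block there are an adapted coframe $\epsilon_i^0$, a $\fb_i$-valued 1-form $\Gamma_i$, an $\Imm\F_i$-valued 1-form $\beta_i$ and a constant $\nu_i$ such that
\begin{equation}\label{block}
d\epsilon_i^0+(\Gamma_i+\nu_i\beta_i)\wedge\epsilon_i^0=0,\qquad d\beta_i+\nu_i\,\beta_i\wedge\beta_i=\Omega_i(\epsilon_i^0).
\end{equation}
In the quaternionic K\"ahler case $\nu_i\neq0$, and $\nu_i\beta_i$ is the $\spp(1)$-part of the Levi-Civita connection. In the other cases $\nu_i=0$, and $\beta_i$ is a primitive of $\Omega_i$. Conversely, the equations \eqref{block} characterize the blocks.

Let $\g=\fk\oplus V_0$ be a Lie algebra with a subalgebra $\fk$ such that $[\fk,V_0]\subset V_0$, and fix a $\fk$-invariant scalar product on $V_0$. Let $\rho_i\colon\g\to\F_i$ be homomorphisms, real-valued for the kinds (R) and (C), whose real parts $\chi_i$ vanish on $\fk$. Let $z_i\colon\Imm\F_i\to\g$ be linear maps such that, for all $\xi\in\g$ and $J\in\Imm\F_i$,
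\begin{equation}\label{data}
[\xi,z_iJ]=z_i\big(2\chi_i(\xi)J+[\rho_i(\xi),J]\big),\qquad \rho_j\circ z_i=\delta_{ij}\nu_i\id.
\end{equation}
Let $G$ be the simply connected group of $\g$, and let $\ell\colon F\to G$ be a small submanifold through the identity transversal to $\fk$. On $N_1\times\dots\times N_r\times F$ put $\alpha^0=\sum_iz_i\beta_i$ and
\begin{equation}\label{gauge}
\alpha=\ell^{-1}d\ell+\Ad_{\ell^{-1}}\alpha^0,\qquad \epsilon_i=\rho_i(\ell)^{-1}\epsilon_i^0.
\end{equation}
The \emph{warped bundle} has the coframe $(\pr_{V_0}\alpha,\epsilon_1,\dots,\epsilon_r)$ and the connection form $\pr_\fk\alpha+\sum_i\Gamma_i$, where $\fk$ acts on $V_i$ through $\rho_i$. Its metric is
$$g=\la\pr_{V_0}\alpha,\pr_{V_0}\alpha\ra+\sum_i|\rho_i(\ell)|^{-2}g_i.$$
The non-zero components of its torsion are, for $\xi,\xi'\in V_0$ and $X,Y\in V_i$,
\begin{equation}\label{Twarp}
T(\xi,\xi')=-\pr_{V_0}[\xi,\xi'],\qquad T(\xi,X)=-\rho_i(\xi)X,\qquad T(X,Y)=\pr_{V_0}z_i\Omega_i(X,Y).
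\end{equation}

\subsection*{Brinkmann and Kundt extensions}
Let $Z$ be a Riemannian geometry with a coframe $(\sigma,w',\eta)$ taking values in $\R\oplus W'\oplus E$ and a connection form $A$ taking values in a subalgebra $\fc'\subset\so(W')\oplus\so(E)$. Let $\vartheta=\theta(\eta)+c\sigma$, $B$, $t$, $D$, $\kappa\colon W'\to E$ and $\omega\in\so(W')$ be $\fc'$-invariant data as in Lemma~\ref{Linv}. Suppose that
\begin{equation}\label{Z}
d\eta+A\wedge\eta=t(\eta)+\sigma\wedge(D\eta+\kappa w'),\qquad dB\equiv\vartheta\wedge B\pmod{\sigma\wedge w'}.
\end{equation}

Assume first that
\begin{equation}\label{ZB}
d\vartheta=0,\qquad d\sigma=\vartheta\wedge\sigma,\qquad dw'+A\wedge w'=(\vartheta+\tfrac12\sigma\,\omega)\wedge w'.
\end{equation}
Then $\vartheta=d\varphi$ and $\sigma=e^\varphi du$. The distribution $E$ is integrable, and we let $(u,x)$ be coordinates on its leaf space. By Lemma~\ref{LPoin} there is a 1-form $\B$ with $d\B\equiv e^{-\varphi}B$ modulo $\sigma\wedge w'$. Let $N$ be any Brinkmann space, that is, a Lorentzian manifold with a parallel isotropic vector field. In coordinates $(v,u,y)$ its metric is $g_N=2du(dv+\A)+|w_0|^2$, where $\A$ and the $W''$-valued form $w_0$ are 1-forms in the variables $(u,y)$. We allow $W''=0$. The \emph{Brinkmann extension} is the hypersurface in $Z\times N$ on which the two functions $u$ agree, with the metric
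\begin{equation}\label{gB}
g=|w'|^2+|\eta|^2+e^{2\varphi}\big(g_N+2du\,(\B+f\,du)\big),
\end{equation}
where $f=f(u,x,y)$ is an arbitrary function. Its torsion is \eqref{Tnull} with $\mu=0$, $a=0$ and
$$W=W'\oplus W'',\qquad w=(w',e^\varphi w_0),\qquad \pi=e^\varphi(dv+\A+\B+f\,du).$$
The maps $\omega$ and $\kappa$ are extended by zero to $W''$.

Assume instead that
\begin{equation}\label{ZK}
\dim W'=1,\qquad\theta=0,\qquad dw'=0,\qquad d\sigma=a\,\sigma\wedge w',\qquad a\neq0.
\end{equation}
Then $w'=dx$ and $\sigma=e^{-ax}du$. By Lemma~\ref{LPoin} there is a 1-form $\B$ with $d\B-c\sigma\wedge\B\equiv B$ modulo $\sigma\wedge w'$. The \emph{Kundt extension} is $Z\times\R$ with the metric
\begin{equation}\label{gK}
g=2\sigma\pi+(dx)^2+|\eta|^2,\qquad \pi=dv-cv\,\sigma+\B+f\,du,
\end{equation}
where $v$ is the coordinate on $\R$ and $f=f(u,x)$ is an arbitrary function. Its torsion is \eqref{Tnull} with $\mu=0$ and $w=w'$.

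\begin{theorem}\label{ThClass}
A Lorentzian manifold with a metric connection with parallel torsion is locally equivalent to one of the following:
\begin{itemize}
\item[1.] the product of a warped bundle with some 6-dimensional strict nearly K\"ahler manifolds and nearly parallel $G_2$-manifolds, each with its canonical connection;
\item[2.] a Brinkmann extension;
\item[3.] a Kundt extension.
\end{itemize}
Conversely, the connections of all these manifolds have parallel torsion. Every Riemannian geometry, in particular the manifold $Z$ in the cases 2 and 3, is locally equivalent to one as in the case 1.
\end{theorem}

\begin{rem}
The conditions \eqref{Z}, \eqref{ZB} and \eqref{ZK} only prescribe the algebraic form of the torsion of $Z$ and impose algebraic identities on parallel forms. So the classification leaves no differential equations to solve other than those defining the blocks and the factors in the case 1.
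\end{rem}

\begin{ex}
The twistor-free geometries of \cite{EG23} appear as follows. Theorem 4 there is the case 1 with $\g=\R$ and a single block of kind (R). Theorems 6 and 8 are the case 2 with $\theta=0$, $W'=0$, $B=0$ and $D=c\id$. Theorem 7 is the case 3 with $E=0$ and $c\neq0$.
\end{ex}

\begin{ex}\label{ExSik}
Let $(K,g_K)$ be a K\"ahler manifold with K\"ahler form $d\beta$, and let $b\in\R$. Take $W'=0$, $\sigma=e^\varphi du$, $|\eta|^2=(d\varphi)^2+e^\varphi g_K$ and $B=e^\varphi d\beta+b\,d\varphi\wedge\sigma$. For every Brinkmann space $N$ we get the metric
$$g=(d\varphi)^2+e^\varphi g_K+e^{2\varphi}\big(g_N+2du\,\beta+2b\varphi\,(du)^2\big).$$
Let $K$ be a point, let $N$ be the Minkowski space, and let $b>0$. Along a geodesic of $g$ the quantity
$$\dot\varphi^2+e^{-2\varphi}(2P_uP_v+|P_y|^2-2bP_v^2\varphi)$$
is constant, where $P_u,P_v,P_y$ are the conserved momenta. The second summand is bounded from below, so $\dot\varphi$ is bounded and $g$ is complete. The vectorial component of the torsion is a non-zero multiple of $d\varphi$. Thus the incompleteness theorem \cite[Th.~3]{EG23} fails in the presence of a twistorial component, even though the Lorentzian directions are warped.
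\end{ex}

For compact manifolds the connection $\nabla$ itself has the opposite behaviour.

\begin{theorem}\label{ThCompl}
Let $(M,g)$ be a compact Lorentzian manifold and $\nabla$ a metric connection with parallel torsion. If there is a non-zero $\nabla$-parallel isotropic vector field, then $\nabla$ is geodesically complete.
\end{theorem}

If the torsion is skew-symmetric, then $\nabla$ and $g$ have the same geodesics, and so $g$ is complete.

\begin{cor}\label{Cor}
Let $\nabla$ be a metric connection with parallel torsion $T$ on a compact Lorentzian manifold $M$. Then $\nabla$ is complete, unless the geometry is as in the case 1 of Theorem~\ref{ThClass} and one of its blocks is Lorentzian. In particular, $\nabla$ is complete if $T\neq0$, $\dim M\neq3$, and the holonomy algebra preserves no proper non-degenerate subspace.
\end{cor}

\begin{ex}
Neither hypothesis on $\nabla$ in Theorem~\ref{ThCompl} can be removed. The Levi-Civita connection of the Clifton--Pohl torus is incomplete, although it has parallel isotropic line fields. On the flat torus with the metric $2dudv+(dx)^2$, the metric connection $\nabla^g+dv\otimes(\partial_v\wedge\partial_x)$ preserves $\partial_v$. Its isotropic geodesics with $\dot u=1$ satisfy $\ddot x=\frac12\dot x^2$, so it is incomplete.
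\end{ex}

\section{Proof of Theorem \ref{ThClass}: the completely reducible case}\label{SecRed}

We first check that a warped bundle is a geometry. Consider the system
\begin{equation}\label{sys}
d\alpha+\tfrac12[\alpha\wedge\alpha]=\sum_iz_i\Omega_i(\epsilon_i),\qquad d\epsilon_i+(\Gamma_i+\rho_i(\alpha))\wedge\epsilon_i=0.
\end{equation}
For $\rho\in\R$, and for $\rho\in\HH$ in the kind (H), a direct computation gives
\begin{equation}\label{equiv}
\Omega_i(\rho X,Y)+\Omega_i(X,\rho Y)=2(\operatorname{Re}\rho)\,\Omega_i(X,Y)+[\rho,\Omega_i(X,Y)].
\end{equation}
So the first condition in \eqref{data} says that $z_i\Omega_i$ is $\g$-equivariant. Hence for any $G$-valued function $\ell$ the substitution \eqref{gauge} takes solutions of \eqref{sys} to solutions. By \eqref{data}, the subspaces $\fj_i=z_i(\Imm\F_i)$ are pairwise commuting ideals, and $[z_iJ,z_iJ']=\nu_iz_i[J,J']$. It follows from \eqref{block} that $(\alpha^0,\epsilon_i^0)$ solves \eqref{sys}, and so does $(\alpha,\epsilon_i)$. The $V_0$-component of the first equation and the remaining equations give \eqref{str} with the torsion \eqref{Twarp}. This tensor is annihilated by $\fk$ and by all $\fb_i$, as required.

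Now let $(M,g,\nabla)$ be a geometry with $M$ simply connected. A shift can only enlarge $\h$. If one of the shifts made below, in this or in the next section, enlarges $\h$, we start again with the new connection. This happens finitely many times, so \emph{we may assume that the shifts do not change $\h$}.

In this section $g$ is Riemannian, or $\h$ is as in (a) or (b) of Lemma~\ref{Lstab}. Then we have the decomposition \eqref{Berger}. In the case (a) the space $V_0$ is Lorentzian, and in the case (b) one of the summands is $V_i=L$ with $\fb_i=\so(L)$. Let $\F_i$ be the commutant of $\fb_i$ in $\operatorname{End}V_i$. It is $\R$, $\mathbb C$ or $\HH$, or $\R\oplus\so(L)$ for a Lorentzian plane $L$.

The algebra $\fb_i$ has no fixed vector in $V_i$ and acts trivially on $V_i^\perp$. So $T$ has only the following components:
\begin{itemize}
\item a map $\Lambda^2V_0\to V_0$;
\item the endomorphisms $\lambda_i(\xi)=T(\xi,\cdot)|_{V_i}\in\F_i$, where $\xi\in V_0$;
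\item maps $\Lambda^2V_i\to V_0$ that factor through $\Omega_i$;
\item maps $\tau_i\colon\Lambda^2V_i\to V_i$.
\end{itemize}

\emph{Step 1. Removing $\tau_i$.} If $\tau_i\neq0$, then $\fb_i$ is in the list \eqref{list} or $\fb_i=\so(1,2)$. For an adjoint representation, including that of $\so(1,2)$, we have $\tau_i(X,\cdot)\in\fb_i$, and the shift by $-\frac12\tau_i$ removes $\tau_i$.

Let $\fb_i$ be $\su(3)$ or $\g_2$. For $\g_2$ there is no component $\Lambda^2V_i\to V_0$. For $\su(3)$ it is $\la JX,Y\ra\xi_0$, and the $V_0$-component of \eqref{Bi} on $V_i$ reads $\Su\la J\tau_i(X,Y),Z\ra\xi_0=0$. Since $J\tau_i$ is a non-zero 3-form, $\xi_0=0$. Next, write $\lambda_i(\xi)=s+s'J$, with $s'=0$ for $\g_2$. For $X,Y\in V_i$, the identity \eqref{Bi} gives
$$R(\xi,X)Y-R(\xi,Y)X=(s-3s'J)\tau_i(X,Y).$$
The right-hand side is a 3-form, so by \eqref{prol} we get $R(\xi,X)|_{V_i}=\frac12(s-3s'J)\tau_i(X,\cdot)$. This endomorphism is orthogonal to $\fb_i$. It also annihilates $\tau_i$, so it lies in $\fb_i$. Hence $\lambda_i=0$.

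Thus $T$ is the sum of $\tau_i$ and a tensor on $V_i^\perp$. By Lemma~\ref{Ldesc}, applied to $V_i$ and to $V_i^\perp$, the geometry is locally a product. The factor tangent to $V_i$ is strict nearly K\"ahler or nearly parallel $G_2$, see \cite[Sect.~2]{MS}. We split off these factors and assume that all $\tau_i$ vanish.

\emph{Step 2. The algebras $\fb_i$.} The centralizer of $\F_i$ in $\so(V_i)$ now annihilates $T$. It is an algebra $\so(V_i)$, $\mathfrak u(m)$ or $\spp(m)$, and is spanned by values of curvature tensors. So it equals $\fb_i$, and we may speak of the kinds (R), (C) and (H). In the kind (C) we have $J\in\fb_i$, and a shift removes the $J$-component of $\lambda_i$.

Let $\fk$ consist of the elements of $\h$ whose restriction to each $V_i$ is orthogonal to $\fb_i$. Then $\h=\fb\oplus\fk$ is a direct sum of ideals. Since $\fk$ normalizes $\fb_i$, it acts on $V_i$ trivially in the kinds (R) and (C), and through $\Imm\HH$ in the kind (H). Accordingly we write $\Gamma=\Gamma_\fk+\sum_i\Gamma_i$.

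\emph{Step 3. The Lie algebra $\g$.} By \eqref{Bi}, the values of $R$ at two points of $Q$ differ by an element of $\mathcal R(\h)$. So the $\fk$-component $R_\fk$ is constant on $Q$, and therefore $\h$-invariant. It is thus a sum of a form on $V_0$ and of forms on the $V_i$ that factor through $\Omega_i$. On $\g=\fk\oplus V_0$ we extend the bracket of $\fk$ and its action on $V_0$ by
$$[\xi,\xi']=-R_\fk(\xi,\xi')-T(\xi,\xi').$$
Define $z_i$ by $z_i\Omega_i=(R_\fk+T)|_{\Lambda^2V_i}$. Let $\rho_i$ be the restriction to $V_i$ on $\fk$, and $-\lambda_i$ on $V_0$. Then $\alpha=\Gamma_\fk+\epsilon_0$ and the $\epsilon_i$ satisfy \eqref{sys} on $Q$. The forms $\alpha$, $\epsilon_i$, $\Gamma_i$ constitute a coframe of $Q$.

Differentiate the first equation in \eqref{sys}. The terms cubic in $\alpha$ give the Jacobi identity. The terms with one $\alpha$ and two $\epsilon_i$ give the equivariance of $z_i\Omega_i$, which by \eqref{equiv} is the first condition in \eqref{data}.

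The second equation shows that the curvature of $\Gamma_i+\rho_i(\alpha)$ vanishes on pairs of vectors from $\ker\epsilon_i$. This curvature is the sum of a $\fb_i$-valued form and of
$$\sum_j\rho_iz_j\Omega_j(\epsilon_j)+\tfrac12\big([\rho_i\alpha\wedge\rho_i\alpha]-\rho_i[\alpha\wedge\alpha]\big).$$
The latter takes values in $\R$ or $\HH$, which meet $\fb_i$ trivially. Hence $\rho_i$ is a homomorphism, and $\rho_iz_j=0$ for $j\neq i$.

It remains to find $\psi=\rho_iz_i$. If $\chi_i(\xi)\neq0$, then $2\chi_i(\xi)+\operatorname{ad}\rho_i(\xi)$ is invertible on $\Imm\F_i$. Applying $\chi_i$ to the first condition in \eqref{data}, we conclude that $\chi_iz_i=0$ in all cases. So $\psi=0$ in the kinds (R) and (C).

In the kind (H) suppose that $\psi\neq0$. Taking $\xi=z_iJ$ in \eqref{data}, we get $z_i[\psi J,J]=0$ for all $J$. The projection of $\rho_i(\g)$ to $\Imm\HH$ is either $\Imm\HH$ or a line $\R J_1$, and it preserves $\ker z_i$. In the first case $z_i$ is injective, so $[\psi J,J]=0$ for all $J$, and $\psi=\nu_i\id$. In the second case $z_i[J_1,J]=0$ whenever $\psi J\neq0$, and hence for all $J$. Then $z_iJ_2=z_iJ_3=0$, and $T$ is annihilated by the unitary algebra of $J_1$, which contradicts $\fb_i=\spp(m)$. This proves \eqref{data}.

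\emph{Step 4. Integration.} We work on $M$ in a local gauge. The ideal $\fj=\sum_i\fj_i$ is the direct sum of the abelian ideal $\mathfrak a=\sum_{\nu_i=0}\fj_i$ and of the ideals $\fj_i\cong\spp(1)$ with $\nu_i\neq0$. Modulo $\fj$ the form $\alpha$ satisfies the Maurer--Cartan equation. So there is a local function $\ell\colon M\to G$ such that \eqref{gauge} holds for a solution $(\alpha^0,\epsilon_i^0)$ of \eqref{sys} with $\alpha^0$ taking values in $\fj$. Write
$$\alpha^0=\alpha_{\mathfrak a}+\sum_{\nu_i\neq0}z_i\beta_i.$$
Then $\epsilon_i^0$ satisfies the first equation in \eqref{block}. By Lemma~\ref{Ldesc}, after a gauge transformation the forms $\epsilon_i^0$, $\Gamma_i$ and $\nu_i\beta_i$ are pulled back from a manifold $N_i$. The $\fb_i$-part of this transformation is a change of the frame. Its $\spp(1)$-part is realized by multiplying $\ell$ by a function with values in $\exp\fj_i$. Neither affects the other blocks.

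If $\nu_i\neq0$, the $\fj_i$-component of \eqref{sys} is the second equation in \eqref{block}. If $\nu_i=0$, we choose a primitive $\beta_i$ of $\Omega_i$ on $N_i$. Then $\alpha_{\mathfrak a}-\sum_{\nu_i=0}z_i\beta_i$ is closed. We remove it by multiplying $\ell$ by a function with values in $\exp\mathfrak a$, which changes no $\epsilon_j^0$.

All these functions can be chosen equal to the identity at the base point. Finally, a change of the frame by the group of $\fk$ makes $\ell$ take values in $F$. The resulting map $M\to N_1\times\dots\times N_r\times F$ pulls back the coframe and the connection form of the warped bundle to those of $M$. It is therefore a local isomorphism. \qed

\section{Proof of Theorem \ref{ThClass}: the isotropic case}\label{SecNull}

Let $\h$ be an algebra as in (c) of Lemma~\ref{Lstab} that annihilates $T$ and contains the values of $\Gamma$. Write $\Gamma=A+p\wedge\zeta$, where $A$ takes values in $\fc$, and put
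\begin{equation}\label{hat}
\hat A=A|_W-\tfrac12\sigma\,\omega,\qquad \hat\zeta=\zeta-\mu+\tfrac12\omega w-a\pi e_1.
\end{equation}
Substituting \eqref{Tnull} into \eqref{str}, we obtain the equivalent system
\begin{align}
d\sigma&=(\vartheta-aw)\wedge\sigma,\label{e1}\\
dw+\hat A\wedge w+\hat\zeta\wedge\sigma&=\vartheta\wedge w,\label{e2}\\
d\pi-\la\hat\zeta\wedge w\ra&=\vartheta\wedge\pi+B,\label{e3}\\
d\eta+A\wedge\eta&=t(\eta)+\sigma\wedge(D\eta+\kappa w).\label{e4}
\end{align}
A gauge transformation with values in $\exp(p\wedge W)$ will be called a \emph{null rotation}. It adds an arbitrary multiple of $\sigma$ to $w$ and does not change $\sigma$, $\eta$ or $A$.

We first check the two constructions. For a Brinkmann extension, the Levi-Civita connection form $A''+p\wedge\zeta_0$ of $N$ satisfies
\begin{equation}\label{Brink}
dw_0+A''\wedge w_0+\zeta_0\wedge du=0,\qquad d\A=\la\zeta_0\wedge w_0\ra.
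\end{equation}
Let $A$ act on $W''$ as $A''$, and put $\hat\zeta=\zeta_0+z\sigma$ with a $W$-valued function $z$. Then \eqref{e1}, \eqref{e2} and \eqref{e4} hold for every $z$. The equation \eqref{e3} holds modulo $\sigma\wedge w$, so it holds exactly for a suitable $z$. For a Kundt extension the same is true with $\hat\zeta=-cw+z\sigma$. In both cases the connection form takes values in $(\fc'\oplus\so(W''))\ltimes(p\wedge W)$, which annihilates $T$ by Lemma~\ref{Linv}. So both extensions are geometries.

We now derive consequences of \eqref{e1}--\eqref{e4}. Let $\C$ be the algebra of forms generated over $\R$ by $\sigma$ and the components of $\eta$ and $\sigma\wedge w$. If $a=0$, then
\begin{equation}\label{sw}
d(\sigma\wedge w)+A\wedge\sigma\wedge w=2\vartheta\wedge\sigma\wedge w,
\end{equation}
so the covariant differential of a $\fc$-equivariant form with components in $\C$ again has components in $\C$. Let $F$ and $\hat F$ be the curvatures of $A$ and $\hat A$, and let $\Psi=d\hat\zeta+\hat A\wedge\hat\zeta$. For $a=0$, differentiation of \eqref{e2} and \eqref{e3} gives
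\begin{align}
\hat F\wedge w+\Psi\wedge\sigma&=d\vartheta\wedge w,\label{B1}\\
\la\Psi\wedge w\ra+d\vartheta\wedge\pi+dB-\vartheta\wedge B&=0.\label{B2}
\end{align}

\begin{lem}\label{Lclosed}
If $a\neq0$, then $\theta=0$. If $a=0$, then $d\vartheta=0$.
\end{lem}

\begin{proof}
Differentiating \eqref{e1} and using \eqref{e2} and \eqref{e4}, we get
$$\theta(t(\eta))\wedge\sigma=a\,\theta(\eta)\wedge w\wedge\sigma.$$
Only the right-hand side contains $w$, so both sides vanish. This proves the first claim.

Let $a=0$. Then $d\vartheta=\sigma\wedge(\lambda(\eta)+\theta\kappa w)$ with a $\fc$-invariant $\lambda\in E^*$. By \eqref{sw}, the only term containing $w$ in $dd\vartheta$ is $2\theta(\eta)\wedge\sigma\wedge\theta\kappa w$. Hence $\theta\kappa=0$. Evaluating \eqref{B2} on $(p,q,\xi)$ with $\xi\in E$, we get $\lambda=0$.
\end{proof}

From now on $\h$ is the annihilator of $T$. The tensor $-p\wedge\mu\in V^*\otimes\h$ is $\h$-invariant, and the shift by it gives $\mu=0$.

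\subsection*{The case $a\neq0$}
Here $\vartheta=c\sigma$ and $d\sigma=a\,\sigma\wedge w$. So $\sigma=e^{-ax}du$ for some functions $u$ and $x$, and $w\equiv dx$ modulo $\sigma$. After a null rotation, $w=dx$. Then \eqref{e2} gives $\hat\zeta=-cw+z\sigma$ for a function $z$, and \eqref{e3} becomes
$$d\pi=c\sigma\wedge\pi+B+z\,\sigma\wedge w.$$
Differentiating this, we get $dB\equiv c\sigma\wedge B$ modulo $\sigma\wedge w$. By Lemma~\ref{Ldesc}, the forms $\sigma,w,\eta,A$ descend to a Riemannian geometry $Z$, which satisfies \eqref{Z} and \eqref{ZK}.

Choose $\B$ on $Z$ as in the construction and put $\pi_1=\pi-\B$. Then $d\pi_1\equiv c\sigma\wedge\pi_1$ modulo $du\wedge dx$. In particular $\pi_1$ is closed on the level sets of $u$, so $\pi_1=dv+h\,du$. The same congruence now says that $h+ce^{-ax}v$ is a function of $(u,x)$. Since $\pi_1(p)=1$, the function $v$ completes the coordinates of $Z$ to coordinates on $M$. We have obtained \eqref{gK}.

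\subsection*{The case $a=0$}
Let $W'\subset W$ be the smallest $\omega$-invariant subspace containing $(\ker\kappa)^\perp$, and let $W''$ be its orthogonal complement. Both are $\fc$-invariant. The restriction $\omega''=\omega|_{W''}$, extended by zero, annihilates $T$, so $\omega''\in\fc$. Hence the contractions of the $\h$-invariant 3-form $p\wedge\omega''$ lie in $\h$, and a shift removes $\omega''$.

After this shift $\so(W'')$ annihilates $T$. Thus $\fc=\fc'\oplus\so(W'')$ with $\fc'\subset\so(W')\oplus\so(E)$. An element of $\fc'$ that vanishes on $E$ vanishes on $(\ker\kappa)^\perp$ and commutes with $\omega$, so it is zero. That is, \emph{$\fc'$ acts faithfully on $E$}.

\begin{lem}\label{Lflat}
The curvature $\hat F$ acts trivially on $W'$, and $\iota_Y\hat F=0$ for $Y\in\R p\oplus W'\oplus E$.
\end{lem}

\begin{proof}
Let $Y\in\R p\oplus E$ and $X,X_j\in W$. On $\ker\sigma$, the equation \eqref{B1} reads $\hat F\wedge w=0$. So $\hat F|_{\Lambda^2W}$ is an algebraic curvature tensor, and $\iota_Y\hat F$ vanishes on $\ker\sigma$ by \eqref{prol}. The remaining components of \eqref{B1} include
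$$\Psi(Y,X)=-\hat F(q,Y)X,\qquad \Psi(X_1,X_2)=\hat F(q,X_2)X_1-\hat F(q,X_1)X_2.$$
The form $dB-\vartheta\wedge B$ lies in $\C$, so it vanishes on $(Y,X_1,X_2)$ and on $(X_1,X_2,X_3)$. Therefore \eqref{B2} shows that $\hat F(q,Y)$ is symmetric, hence zero, and that
\begin{equation}\label{cyc}
\Su\,\la\hat F(q,X_1)X_2,X_3\ra=0.
\end{equation}

By \eqref{e4}, the form $F\wedge\eta$ is $\fc$-equivariant with components in $\C$. So $F(X_1,X_2)$ vanishes on $E$, and $X\mapsto F(q,X)|_E$ is a constant $\fc$-equivariant map. On these pairs of vectors $\hat F=F|_W$, because $\hat F=F|_W-\frac12\vartheta\wedge\sigma\,\omega$. Since $\fc'$ is faithful on $E$, we conclude that $\hat F(X_1,X_2)\in\so(W'')$. By the pair symmetry it vanishes for $X_1\in W'$. We also conclude that $P(X)=\hat F(q,X)|_{W'}$ is a $\fc$-equivariant map with values in $\fc'|_{W'}$.

As $\hat F$ preserves $W'$ and $W''$, the identity \eqref{cyc} gives $P(W'')=0$, and $\hat F(q,X)|_{W''}=0$ for $X\in W'$. It remains to prove that $P=0$ on $W'$. Let $U$ be the orthogonal complement of $\ker P$ in $W'$. For $X\in U$ the equivariance gives $P(P(X)X)=[P(X),P(X)]=0$, and $P(X)X\in U$. So $P(X)X=0$. Thus $\la P(X_1)X_2,X_3\ra$ is a 3-form on $U$, and it vanishes by \eqref{cyc}. By \eqref{cyc} again, $P(X)$ vanishes on $\ker P$. Hence $P=0$.
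\end{proof}

By Lemma~\ref{Lclosed}, $\vartheta=d\varphi$ and $\sigma=e^\varphi du$. We write $w=w'+w''$ and normalize the two parts separately.

By Lemma~\ref{Lflat}, $\hat A|_{W'}=\gamma^{-1}d\gamma$ for a function $\gamma$ with values in ${\rm SO}(W')$. By \eqref{e2}, the form $e^{-\varphi}\gamma w'$ is closed on the level sets of $u$. After a null rotation it equals $dx$ for a $W'$-valued function $x$. Then \eqref{ZB} holds, and the $W'$-component of $\hat\zeta$ is a multiple of $\sigma$.

Put $w_0=e^{-\varphi}w''$, and let $A''$ and $\hat\zeta''$ be the $W''$-components of $\hat A$ and $\hat\zeta$. Then
$$dw_0+A''\wedge w_0+\hat\zeta''\wedge du=0.$$
So $\R p\oplus W'\oplus E$ is an integrable distribution. Let $\bar N$ be its leaf space. By Lemma~\ref{Lflat}, after an ${\rm SO}(W'')$-gauge transformation $A''$ is pulled back from $\bar N$. The Lie derivatives of $w_0$ along the leaves are then multiples of $du$. After a null rotation, $w_0$ is also pulled back from $\bar N$. Consequently $\hat\zeta''\equiv\zeta_0$ modulo $du$ for a form $\zeta_0$ on $\bar N$, and \eqref{e3} becomes
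\begin{equation}\label{pi0}
d(e^{-\varphi}\pi)\equiv\la\zeta_0\wedge w_0\ra+e^{-\varphi}B\pmod{\sigma\wedge w}.
\end{equation}

The forms $\sigma,w',\eta$ satisfy \eqref{ZB} and \eqref{e4}. By Lemma~\ref{Ldesc}, after a gauge transformation with values in the group of $\fc'$, they descend to a Riemannian geometry $Z$. By \eqref{B2}, the form $dB-\vartheta\wedge B$ vanishes on $\R q\oplus E$. It lies in $\C$ and involves $w$ only through $\sigma\wedge\kappa w$. So it vanishes modulo $\sigma\wedge w'$, and \eqref{Z} holds.

Restricting \eqref{pi0} to a leaf of $\R p\oplus W''$, we see that $\la\zeta_0\wedge w_0\ra$ is closed on the level sets of $u$ in $\bar N$. After adding a multiple of $du$ to $\zeta_0$, it equals $d\A$ for a 1-form $\A$ on $\bar N$. So \eqref{Brink} holds, and we have a Brinkmann space $N=\bar N\times\R$.

Choose $\B$ on $Z$ as in the construction. By \eqref{pi0}, the form $e^{-\varphi}\pi-\A-\B$ is closed modulo $\sigma\wedge w$. It is therefore equal to $dv+f\,du$, where $df$ vanishes on $\R p\oplus E$. This means that $f=f(u,x,y)$. The projections to $Z$ and $\bar N$, together with $v$, identify the coframe of $M$ with that of the Brinkmann extension \eqref{gB}. The torsions agree, and hence so do the connections.

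Together with Lemma~\ref{Lstab} and Section~\ref{SecRed}, this proves Theorem~\ref{ThClass}. \qed

\section{Proof of Theorem \ref{ThCompl}}

Let $p$ be the parallel isotropic vector field, and let $H$ now be the identity component of the stabilizer of the pair $(T,p)$. This stabilizer is algebraic and has finitely many components. So after passing to a finite covering we may assume that $\nabla$ reduces to a principal $H$-bundle $Q$.

In the case (a) of Lemma~\ref{Lstab}, $\nabla$ preserves a Riemannian metric. Its geodesics have constant speed for this metric and are complete, cf.~\cite{AS}. So we assume that (c) holds. Then $H=C\ltimes W$ with $C$ compact, and \eqref{hat}--\eqref{e4} and Lemma~\ref{Lclosed} apply. We make no shifts in this section.

By a \emph{global gauge} we mean a reduction of $Q$ to $C$. It exists because $H/C$ is contractible. In a global gauge $\sigma$ and $\pi$ are 1-forms on $M$. The forms $w$, $\eta$, $\zeta$ take values in Euclidean vector bundles over $M$, and $A$ is a metric connection in these bundles. If a vector $Y$ is parallel along a curve $x(\tau)$, then $\sigma(Y)$ and $|\eta(Y)|$ are constant, and
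\begin{equation}\label{par}
\frac{\nabla^A}{d\tau}w(Y)=-\sigma(Y)\,\zeta(\dot x),\qquad \frac{d}{d\tau}\pi(Y)=\la\zeta(\dot x),w(Y)\ra.
\end{equation}

\begin{lem}\label{Lgrowth}
Let $Y$ be parallel along $x(\tau)$. Suppose either that $\dot x=Y-\pi(Y)p$, or that $\dot x=Y$ and $\zeta(p)=0$. Then the solution $(x,Y)$ of this system exists for all $\tau\in\R$.
\end{lem}

\begin{proof}
In both cases $\zeta(\dot x)$ does not involve $\pi(Y)$. By compactness, $|\zeta(\dot x)|\leq{\rm const}\cdot(1+|w(Y)|)$. By \eqref{par}, first $w(Y)$ and then $\pi(Y)$ are bounded on bounded intervals. So $Y$ stays in a compact subset of $TM$ on such intervals.
\end{proof}

For $v\in V$ let $\X_v$ be the standard horizontal vector field on $Q$. We have to show that all $\X_v$ are complete. There are three cases.

\subsection*{The case $a=0$}
Here we correct geodesics by the flow of $p$, an idea used for Brinkmann spaces in \cite{MZ}. The form $\pi$ occurs in \eqref{Tnull} only in the term $\vartheta\wedge\pi\,p$. So it occurs in the right-hand side of \eqref{Bi} only in $d\vartheta\wedge\pi\,p$, which is zero by Lemma~\ref{Lclosed}. Contracting \eqref{Bi} with $p$ and using $R(\cdot,\cdot)p=0$, we get $(\iota_pR)\wedge\epsilon=0$. Hence $\iota_pR=0$. Since $T(p,v)=-\vartheta(v)p$, it follows that
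$$[\X_p,\X_v]=\vartheta(v)\X_p.$$
The field $\X_p$ is the horizontal lift of $p$, so it is complete. Its flow $\Phi_s$ satisfies $(\Phi_s)_*\X_v=\X_v-s\,\vartheta(v)\X_p$.

Fix a global gauge and a frame $y_0\in Q$. By the first case of Lemma~\ref{Lgrowth}, there is a curve $y(\tau)$ in $Q$, defined for all $\tau$, such that $y(0)=y_0$ and $\dot y=\X_v-k(\tau)\X_p$. Here $k=\pi(Y)$, where $Y$ is the vector with components $v$ in the frame $y$. Let $s(\tau)$ solve the linear equation $\dot s=\vartheta(v)s+k$ with $s(0)=0$. Then $\Phi_{s(\tau)}(y(\tau))$ is an integral curve of $\X_v$ through $y_0$, defined on $\R$.

\subsection*{The case $a\neq0$, $c\neq0$}
We show that the curvature determines a global gauge with $\zeta(p)=0$. The second case of Lemma~\ref{Lgrowth} then gives completeness.

Now $W=\R e_1$, $H=C\times\R$ and $\vartheta=c\sigma$. Differentiating \eqref{e2}, we get $d\hat\zeta+a\hat\zeta\wedge w=\sigma\wedge\psi$ for some 1-form $\psi$. Differentiating \eqref{e3}, we get
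$$\sigma\wedge\psi\wedge w+ac\,\sigma\wedge w\wedge\pi+dB-c\sigma\wedge B=0,$$
so $\psi(p)=ac$. By \eqref{hat} and \eqref{e3}, the component $\Xi=d\zeta$ of the curvature of $\nabla$ equals $\sigma\wedge\psi+ac\,\sigma\wedge\pi+aB+d\mu$. Hence
$$\Xi(p,\cdot)=-2ac\,\sigma.$$
The null rotation $q\mapsto q+se_1-\frac12s^2p$, $e_1\mapsto e_1-sp$ changes $\Xi(q,e_1)$ by $-2acs$. So the equation $\Xi(q,e_1)=0$ defines a global gauge.

In this gauge $p,e_1,q$ are vector fields on $M$, and $\Xi$ is constant on each pair of them. The structure equations give
$$\sigma([q,e_1])=-a,\qquad [e_1,p]=\hat\zeta(p)\,p,\qquad [p,q]\in\R p\oplus\R e_1.$$
Therefore $d\Xi(q,e_1,p)=0$ reads
$$0=\Xi([q,e_1],p)+\Xi([e_1,p],q)+\Xi([p,q],e_1)=-2ac\,\big(a+\hat\zeta(p)\big)=-2ac\,\zeta(p).$$
Thus $\zeta(p)=0$.

\subsection*{The case $a\neq0$, $c=0$}
Again $H=C\times\R$, and now $\vartheta=0$. Define a vector field $\tilde p$ on $Q$ by $\epsilon(\tilde p)=p$, $A(\tilde p)=0$ and $\hat\zeta(\tilde p)=0$. By \eqref{e1}--\eqref{e4}, $\iota_{\tilde p}\,d\epsilon=0$, so $\tilde p$ preserves $\epsilon$. By \eqref{str} and \eqref{prol} it also preserves $\Gamma$. Hence it commutes with $H$ and with all $\X_v$. It projects to $p$, so it is complete.

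The flow of $\tilde p$ consists of isometries of the Riemannian metric on $Q$ defined by the coframe $(\epsilon,\Gamma)$. The isometry group of a connected Riemannian manifold acts properly. So either the flow has compact closure in this group, or it is a proper and free action of $\R$.

Suppose that the closure is compact. It acts by automorphisms of the principal $\R$-bundle $Q/C\to M$. Averaging a trivialization of this bundle, we obtain a global gauge to which $\tilde p$ is tangent. In this gauge $\hat\zeta(p)=0$. Let $\vol_E$ be the product of the components of $\eta$. By \eqref{e1}, \eqref{e3} and \eqref{e4},
$$d(\sigma\wedge\pi\wedge\vol_E)=\big(a+\hat\zeta(p)\big)\,\sigma\wedge w\wedge\pi\wedge\vol_E.$$
So a non-zero constant multiple of the volume form of $M$ is exact, which is impossible.

Thus the action is proper and free, and $Q\cong Q'\times\R$, where $Q'$ is the orbit space. On the other hand, a global gauge shows that $Q$ is the product of a compact manifold and $\R$, so $Q$ has two ends. The product of $\R$ with a connected non-compact manifold has one end. Hence $Q'$ is compact. The fields $\X_v$ are invariant under the action and project to complete fields on $Q'$. An invariant lift of a complete vector field to a principal bundle is complete. The theorem is proved. \qed

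\medskip

{\bf Proof of Corollary \ref{Cor}.} Apply Lemma~\ref{Lstab} to the annihilator $\h$ of $T$. In the cases (a) and (c), a finite covering of $M$ has a parallel time-like or isotropic vector field, so $\nabla$ is complete. In the case (b), $\h$ contains $\so(L)$, and this remains true after shifts. By Section~\ref{SecRed} the geometry is then as in the case 1 of Theorem~\ref{ThClass}, with a Lorentzian block.

If the holonomy algebra preserves no proper non-degenerate subspace, then (b) forces $\h=\so(V)$. This gives $T=0$ unless $\dim M=3$. \qed

\begin{thebibliography}{99}

\bibitem{AS} L.A. Ak\'e Hau, M. S\'anchez, Compact affine manifolds with precompact holonomy are geodesically complete. J. Math. Anal. Appl. 436 (2016), 1369--1371.

\bibitem{Besse} A.L. Besse, Einstein manifolds. Springer, 1987.

\bibitem{CMS} R. Cleyton, A. Moroianu, U. Semmelmann, Metric connections with parallel skew-symmetric torsion. Adv. Math. 378 (2021), 107519.

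\bibitem{CS} R. Cleyton, A. Swann, Einstein metrics via intrinsic or parallel torsion. Math. Z. 247 (2004), 513--528.

\bibitem{DO} A.J. Di Scala, C. Olmos, The geometry of homogeneous submanifolds of hyperbolic space. Math. Z. 237 (2001), 199--209.

\bibitem{EG22} I. Ernst, A.S. Galaev, On Lorentzian connections with parallel skew torsion. Doc. Math. 27 (2022), 2333--2383.

\bibitem{EG23} I. Ernst, A.S. Galaev, Lorentzian connections with parallel twistor-free torsion. arXiv:2303.13288.

\bibitem{GL} S. Greenwood, Th. Leistner, Lorentzian homogeneous structures with indecomposable holonomy. arXiv:2404.17470.

\bibitem{La1} H.T. Laquer, Invariant affine connections on Lie groups. Trans. Amer. Math. Soc. 331 (1992), 541--551.

\bibitem{La2} H.T. Laquer, Invariant affine connections on symmetric spaces. Proc. Amer. Math. Soc. 115 (1992), 447--454.

\bibitem{LS} Th. Leistner, D. Schliebner, Completeness of compact Lorentzian manifolds with abelian holonomy. Math. Ann. 364 (2016), 1469--1503.

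\bibitem{MZ} L. Mehidi, A. Zeghib, On completeness and dynamics of compact Brinkmann spacetimes. arXiv:2205.07243.

\bibitem{MP} A. Moroianu, M. Pilca, Metric connections with parallel twistor-free torsion. Int. J. Math. 32 (2021), 2140011.

\bibitem{MS} A. Moroianu, P. Schwahn, Submersion constructions for geometries with parallel skew torsion. arXiv:2409.14421.

\bibitem{Mo} G.D. Mostow, Fully reducible subgroups of algebraic groups. Amer. J. Math. 78 (1956), 200--221.

\bibitem{Ni} L. Ni, Hermitian connections and holonomy with parallel torsions. arXiv:2611.28243.

\end{thebibliography}

\end{document}
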